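\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ax}[1]{\mathsf{#1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Settling the Existence Question: Exact Criteria for a Single Axiom in Calculi That May Lack Weakening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which sentential calculi have a single axiom when the rules are detachment and substitution?
A theorem of Tarski from 1925 gives a sufficient condition, one that requires weakening, and later work has added further sufficient conditions and many individual axioms.
This article gives two conditions that are both necessary and sufficient.
First, a finitely axiomatizable implicational calculus containing prefixing, suffixing, and identity has a single axiom if and only if it proves the eleven-symbol formula $CCCppCppCpp$.
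In particular, every finitely axiomatizable implicational extension of BCI or of $E_\to$ has a single axiom, among them the implicational fragment of R-mingle.
Second, a finitely axiomatizable extension of BCI with arbitrary further connectives has a single axiom if and only if a certain abelian group, obtained by counting the uses of axioms in proofs of $Cpp$, is finite and cyclic.
When every axiom occurs in some such proof, the group determines the exact size of a smallest basis.
Intuitionistic multiplicative linear logic, for example, requires exactly three axioms.
\end{abstract}

\section{The Question, Its Significance, and Its History}

We determine which finitely axiomatizable implicational calculi can be based on one axiom, assuming only that the two laws of syllogism and the law of identity are theorems.
The answer turns on one formula in one variable.
\[
((p\to p)\to(p\to p))\to(p\to p) \eqno{(\ax J)}
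\]

\head{Theorem 1.}
{\em Let $L$ be a finitely axiomatizable implicational calculus that contains prefixing, suffixing, and identity.
Then $L$ has a single axiom if and only if $\ax J$ is a theorem of $L$.
In that case a single axiom can be computed from any finite basis, and its length is linear in the length of the basis.}
\medskip

Wos, Ulrich, and Fitelson [14], on completing the list of shortest single axioms for the equivalential calculus, describe a sequence of questions to be asked in any area of logic: whether a single axiom exists, whether a short one exists, and which are the shortest.
Theorem 1 replaces the first question, which ranges over all formulas, with a question about one formula.
It applies to the linear, relevant, strict, intermediate, and equivalential calculi alike.
It also shows that, in this range, the possession of a single axiom is inherited by every finitely axiomatizable extension.

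With connectives other than implication, a second obstacle appears, and it is arithmetical.
Theorem 2 (in Section 4) attaches an abelian group to an independent axiomatization of any extension of BCI and shows that a single axiom exists precisely when that group is finite and cyclic.
A product of a proof and its axioms is all that the group records: how many times each axiom is used in proving $p\to p$.

\subsection{The Calculi}

A {\em calculus} is a set of formulas closed under substitution and detachment (from $F\to G$ and $F$, infer $G$).
A {\em basis} is a subset that generates it by these rules, and a {\em single axiom} is the sole member of a one-element basis.
Since substitutions can be moved to the leaves, a {\em proof} may be taken to be a finite tree of detachments whose leaves are instances of axioms.
Until Section 4, the only connective is $\to$.
Arrows associate to the right, and $F_n$ is called the {\em $n$th antecedent} of $F_1\to\cdots\to F_n\to G$.
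We use the customary names.
\[
\begin{array}{lll}
\ax B & (q\to r)\to(p\to q)\to p\to r & \mbox{prefixing}\\
\ax B' & (p\to q)\to(q\to r)\to p\to r & \mbox{suffixing}\\
\ax I & p\to p & \mbox{identity}\\
\ax C & (p\to q\to r)\to q\to p\to r & \mbox{permutation}\\
\ax W & (p\to p\to q)\to p\to q & \mbox{contraction}\\
\ax K & p\to q\to p & \mbox{weakening}
\end{array}
\]
Calculi are named by listing their axioms.
Thus Theorem 1 concerns the extensions of BB$'$I, also known as $T_\to{-}W$.
Ticket entailment $T_\to$ is BB$'$IW, and relevant implication $R_\to$ is BCIW.
Both BCI and the calculus of entailment $E_\to$ contain BB$'$I and the formula $((p\to p)\to q)\to q$, of which $\ax J$ is an instance [1].
The equivalential calculus is BCI together with symmetry, $(p\to q)\to q\to p$.

\subsection{History}

Tarski's theorem, reported in [7], states that a finitely axiomatizable calculus has a single axiom if it contains $\ax K$ and $p\to q\to(p\to q\to r)\to r$.
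For calculi without $\ax K$, single axioms were at first found one at a time, by {\L}ukasiewicz and others for the equivalential calculus (see [14]) and by Meredith for BCI [9].

The closest predecessor of this article is the work of Rezus [12].
He reconstructed Tarski's method in the lambda calculus and extended it, under further sufficient conditions, to calculi without weakening, including $R_\to$.
In the other direction, $T_\to$ has no single axiom, an observation credited to Z. Parks (see [1]).
We know of no earlier condition that is both necessary and sufficient.
Nor do we know of a published answer for the implicational fragment $RM_\to$ of R-mingle, for which Meyer and Parks gave a finite basis [10] and Ernst, Fitelson, Harris, and Wos a more concise one [4].
Ulrich [13] surveys the search for single axioms.
(Recognizing whether given formulas form a basis is a different problem, undecidable for every finitely axiomatizable calculus containing $\ax K$ [3].)

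Several of our tools are borrowed.
Storing axioms in a formula $(A_1\to\cdots\to A_k\to r)\to r$ is the idea of Tarski and Rezus.
Disposing of a term by applying it to identities is standard in the $\lambda I$-calculus [2].
The integer valuations of Section 4.3 are those of abelian logic [11].
Theorem 2 has a precedent in equational logic, where Tarski and Green determined the least size of a basis for theories of groups and of rings [8].

Section 2 develops a substitute for weakening, which is the main new device.
Section 3 proves Theorem 1.
Section 4 treats further connectives, and Section 5 reviews the results.

\section{A Methodology for Discarding Formulas}

To recover one of several stored axioms, one must discard the others.
Tarski does so with $\ax K$.
We first show that, once BB$'$IJ is available, any implicational formula can be discarded after a suitable substitution.
The harder task is to get started when nothing is available but the proposed axiom itself.

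\subsection{Identities and Tuples}

For a formula $Z$, put $Z^0=Z$ and $Z^{n+1}=Z^n\to Z^n$.
Thus $\ax I$ is $p^1$, $\ax J$ is $p^2\to p^1$, $(Z^m)^n=Z^{m+n}$, and
\[
Z^n=Z^{n-1}\to\cdots\to Z^1\to Z^0\to Z \qquad\mbox{($n$ antecedents displayed).} \eqno{(1)}
\]
For a calculus $L$, write $F\le G$ when $F\to G\in L$.

\head{Lemma 1.} {\em Let $L$ contain} BB$'$I.
\begin{itemize}
\item[(a)] {\em The relation $\le$ is reflexive and transitive. If $F'\le F$ and $G\le G'$, then $(F\to G)\le(F'\to G')$.}
\item[(b)] {\em If $Z$ is a subformula of $F$, then $Z^1\le F^1$.}
\item[(c)] {\em If $Z$ is a proper subformula of $F$, then $F\le(Z^1\to F)$. If also $F\in L$, then $Z^1\le F$.}
\item[(d)] {\em If $\ax J\in L$ and $F$ is built from copies of $Z^1$ by $\to$, then $F\le Z^1\le F$.}
\end{itemize}

\noindent{\em Proof.}
Part (a) is immediate from the three axioms.
The formulas $V^1\to(U\to V)^1$ and $U^1\to(U\to V)^1$ are instances of $\ax B$ and $\ax B'$, and (b) follows by induction.
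For (c), let $F=U\to V$.
Then $F\to U^1\to F$ and $F\to V^1\to F$ are instances of $\ax B$ and $\ax B'$.
Since $Z$ occurs in $U$ or in $V$, parts (a) and (b) apply.
For (d), we have $Z^1\le Z^2$ by (b) and $Z^2\le Z^1$ by $\ax J$; now use (a) and induction on $F$.
\done

Let $A_1,\ldots,A_k$ be implications, no two sharing a variable.
Choose a variable $u_i$ of each $A_i$ and a new variable $s$, and define
\[
\langle A_1,\ldots,A_k\rangle=(A_1\to\cdots\to A_k\to s)\to u_1^1\to\cdots\to u_k^1\to s .
\]

\head{Lemma 2.}
{\em A calculus containing} BB$'$IJ {\em contains $\langle A_1,\ldots,A_k\rangle$ if and only if it contains every $A_i$.}

\medskip\noindent{\em Proof.}
If every $A_i$ is a theorem, then $u_i^1\le A_i$ by Lemma 1(c), and the tuple is a theorem by Lemma 1(a).

Conversely, fix $i$ and let $t=u_i^1$.
Repeated use of Lemma 1(c) proves $A_i\to t\to\cdots\to t\to A_i$, and then
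\[
t\to\cdots\to t\to A_i\to t\to\cdots\to t\to A_i ,
\]
with $i-1$ copies of $t$ in the first group and $k-i$ in the second.
In the tuple, substitute $A_i$ for $s$, and substitute $t$ for every variable of every $A_j$ with $j\ne i$.
Each such $A_j$ becomes a formula that is $\le t$, by Lemma 1(d).
Hence the first antecedent of this instance is a theorem.
The next $k$ antecedents are instances of $\ax I$, and detaching all of them leaves $A_i$.
\done

\subsection{An Absorbing Formula}

Our axiom will have to discard copies of itself.
We therefore want a formula $P$ that implies $p^1$ and yet unifies with a much longer formula having many copies of $P$ inside it.
The variable $p$ must remain free during that unification.
We arrange this by making $p$ turn up at the same position in all the formulas that have to be matched.

The {\em left depth} $\ell$ is defined by $\ell(x)=0$ for a variable $x$ and $\ell(F\to G)=\ell(F)+1$.
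Put
\[
V(Z)=Z^1\to\underbrace{Z^5\to\cdots\to Z^5}_{7}\to Z^1,\qquad Q=V(p),\qquad \Omega(Z)=V(Z)^8 .
\]
Since $\ell(Z^n)=\ell(Z)+n$ and $\ell(V(Z))=\ell(Z)+2$, we have
\[
\ell(Q^2)=\ell(V(Q))=4. \eqno{(2)}
\]
Call a formula {\em marked} if $p$ is its only variable and it has an eighth antecedent, of left depth exactly 5.
Every marked formula is obtained from
\[
M=a_1\to\cdots\to a_7\to(((((p\to b_1)\to b_2)\to b_3)\to b_4)\to b_5)\to c
\]
by a substitution that fixes $p$.
Let $M_1,\ldots,M_7$ be copies of $M$, renamed so as to share $p$ and no other variable, and define
\[
P=M_1^1\to\cdots\to M_7^1\to Q^1 .
\]
The variables of $P$ other than $p$ are its {\em side variables}.
Let $\cP(Z)$ be the set of formulas obtained from $P$ by substituting $Z$ for $p$ and arbitrary formulas for the side variables.
Substituting $Z$ for $p$ carries $\cP(p)$ into $\cP(Z)$.

A {\em slot} $P[Z]$ is the result of putting $Z$ for $p$ in $P$ and renaming the side variables.
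{\em Every occurrence of a slot receives side variables that occur nowhere else.}
Consequently, after a substitution $\sigma$ has been chosen for the other variables, each occurrence of $P[Z]$ can be {\em filled} independently with any member of $\cP(\sigma Z)$.

\head{Lemma 3.}
\begin{itemize}
\item[(a)] {\em In} BB$'$IJ, $P[Z]\le Z^1$.
\item[(b)] {\em If $C_1,\ldots,C_7$ are marked, then $C_1^1\to\cdots\to C_7^1\to Q^1\in\cP(p)$.}
\item[(c)] {\em A formula $F_1\to\cdots\to F_j\to Q$ in the variable $p$ alone, with $0\le j\le6$, is marked.}
\item[(d)] {\em For every $Z$, $\Omega(Z)\in\cP(Z)$.}
\item[(e)] {\em Each of $\Omega(Q^2)$ and $\Omega(V(Q))$ has the form $C^1$ with $C$ marked.}
\end{itemize}

\noindent{\em Proof.}
(a) By Lemma 1(b), $p^1\le M_i^1$, so $P\le(p^1\to\cdots\to p^1\to Q^1)$.
The formula on the right is built from $p^1$, so $P\le p^1$ by Lemma 1(d).
Now substitute.

(b) Match $M_i$ with $C_i$ for each $i$.

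(c) The eighth antecedent is antecedent number $8-j$ of $Q$.
Since $2\le 8-j\le8$, it is $p^5$.

(d) By (1), $Q^8=(Q^6)^1\to\cdots\to(Q^0)^1\to Q^1$.
The formulas $Q^0,\ldots,Q^6$ are marked by (1) and (c).
So $\Omega(p)\in\cP(p)$ by (b), and we substitute $Z$ for $p$.

(e) Let $Y$ be $Q^2$ or $V(Q)$.
Then $\Omega(Y)=C^1$ for $C=V(Y)^7$.
By (1), the eighth antecedent of $C$ is the first antecedent of $V(Y)$, namely $Y^1$.
Its left depth is 5 by (2).
\done

\section{Proof and Consequences}

The calculus consisting of all formulas contains $\ax J$ and has the single axiom $p$.
We set it aside, so that no theorem of $L$ is a variable.

\subsection{The Necessity of $\ax J$}

Suppose that $L$ contains BB$'$I but not $\ax J$.
Take any basis of $L$ and a smallest proof of $p^1$ from it.

Suppose that the proof ends with a detachment from $A\to p^1$ and $A$.
By minimality, $A\ne p^1$.
Hence $A=U\to U'$, where at least one of $U,U'$ differs from $p$; call that one $C$.
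By Lemma 1(c), $C^1\le A\le p^1$.
Substitute $p^1$ for every variable other than $p$, and let $D$ be the resulting instance of $C$.
Then $p^1$ is a subformula of $D$.
This is clear if $C$ contains another variable, and otherwise any innermost implication of $C$ is $p^1$.
Lemma 1(b) now gives $p^2\le D^1\le p^1$, contrary to $\ax J\notin L$.

So $p\to p$ is an instance of a member of the basis.
That member cannot be $x$ or $x\to y$, either of which yields every formula, and it is therefore a variant of $\ax I$.
But the instances of $\ax I$ are closed under detachment and do not include $\ax B$.
The basis thus has at least two members.

\subsection{The Axiom}

Now suppose that $L$ contains BB$'$IJ and has the basis $A_1,\ldots,A_k$, with variables renamed apart.
Let $A=\langle A_1,\ldots,A_k\rangle$.
Take a new variable $w$, and let $A^*$ result from putting $w^1$ for every variable of $A$.
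Put
\[
D=A^*\to w^1,\qquad H=\langle D,A\rangle=(D\to A\to s')\to w^1\to u^1\to s',
\]
where $u$ is a variable of $A$ and $s'$ is new.
By Lemma 1(d), $D$ is a theorem of BB$'$IJ.
By Lemma 2, used twice, the five formulas
\[
G_1=\ax B,\quad G_2=\ax B',\quad G_3=\ax J,\quad G_4=H,\quad G_5=\ax I
\]
form a basis of $L$.
Rename them apart, and choose a variable $w_j$ of $G_j$, with $w_4=w$.

Each $G_j$ has an instance
\[
C_1^1\to\cdots\to C_{f_j}^1\to w_j^1 \eqno{(3)}
\]
in the variable $w_j$ alone, under a substitution fixing $w_j$, as the following table shows.
\[
\begin{array}{llll}
j & \mbox{value of the other variables} & f_j & C_1,\ldots,C_{f_j}\\ \hline
1,2 & w_j & 2 & w_j,\ w_j\\
3 & \mbox{(there are none)} & 1 & w_3\to w_3\\
4 & w_4^1 & 3 & A^*\to w_4\to w_4,\ \ w_4,\ \ w_4\to w_4\\
5 & \mbox{(there are none)} & 0 &
\end{array}
\]
(For $j=4$, the substitution turns $A\to s'$ into $D$.)
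When $Q$ is put for $w_j$, every $C_i$ becomes marked, by Lemma 3(c).

With new variables $w_0$ and $r$, define
\begin{align*}
N_0&=\underbrace{P[w_0]\to\cdots\to P[w_0]}_{5}\to w_0^1,\\
N_j&=\underbrace{P[w_j^2]\to\cdots\to P[w_j^2]}_{7-f_j}\to G_j\qquad(1\le j\le5),\\
X&=(N_0\to N_1\to\cdots\to N_5\to r)\to P[w_0^2]\to P[w_1]\to\cdots\to P[w_5]\to r .
\end{align*}
We shall show that $X$ is a single axiom for $L$.
It contains $A$ and $A^*$ once each, and the rest of it does not depend on $L$, so its length is as claimed.
No two of the $N_j$ share a variable.
The six slots displayed in $X$ are its {\em outer slots}, numbered from 0 to 5.

\head{Lemma 4.} $X\in L$.

\medskip\noindent{\em Proof.}
By Lemmas 3(a) and 1(d), both $P[w_j]\le w_j^1$ and $P[w_j^2]\le w_j^3\le w_j^1$.
By Lemma 1(c), then, either slot implies any theorem in which $w_j$ occurs.
Starting from $w_0^1$ or from $G_j$, we find that each $N_j$ is a theorem, and then that outer slot $j$ implies $N_j$.
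Lemma 1(a) gives $X$.
\done

\head{Lemma 5.}
{\em For every formula $Z$, each of $N_0,\ldots,N_5$, and $X$ has an instance in $\cP(Z)$.}

\medskip\noindent{\em Proof.}
It suffices to treat $Z=p$.
In each case we produce an instance of the form in Lemma 3(b).
Slots are filled by means of Lemma 3(d), and the fillers have the required form by Lemma 3(e).

For $N_j$ with $j\ge1$, pass to the instance (3) of $G_j$, put $Q$ for $w_j$, and fill all $7-f_j$ slots with $\Omega(Q^2)$.
The result consists of seven identities of marked formulas followed by $Q^1$.
For use below, let $\widehat N_j$ be obtained from this result by substituting $Q$ for $p$.
It lies in $\cP(Q)$, has $p$ as its only variable, and is an instance of $N_j$ in which $w_j$ has the value $V(Q)$.

For $N_0$, put $Q^2$ for $w_0$ and fill the five slots with $\Omega(Q^2)$.
What follows the slots is $Q^3=(Q^1)^1\to(Q^0)^1\to Q^1$, and $Q^1$ and $Q^0$ are marked.

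For $X$, put $Q$ for $w_0$ and $Q^1$ for $r$, and instantiate $N_j$ to $\widehat N_j$ for $1\le j\le5$.
Fill the five slots of $N_0$ with $\widehat N_1,\ldots,\widehat N_5$.
Then $N_0$ becomes
\[
C=\widehat N_1\to\cdots\to\widehat N_5\to Q\to Q,
\]
which is marked by Lemma 3(c), and the first antecedent of $X$ becomes $C\to C$.
Fill outer slot 0 with $\Omega(Q^2)$ and the other five outer slots with $\Omega(V(Q))$.
Again we have seven identities of marked formulas followed by $Q^1$.
\done

\subsection{The Deduction}

Let $T$ be the calculus generated by $X$ alone.
By Lemma 4, $T\subseteq L$, and it remains to deduce $G_1,\ldots,G_5$ in $T$.
We use only substitution, detachment, and Lemma 5, which is a purely syntactic statement.

By Lemma 5, every set $\cP(Z)$ contains a theorem of $T$, namely an instance of $X$.
Any slot can therefore be filled with a theorem.
Doing so for the outer slots of $X$ and detaching seven times gives the following rule.
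\begin{itemize}
\item[($*$)] If $N_0',\ldots,N_5'$ are instances of $N_0,\ldots,N_5$, respectively, and $N_0'\to\cdots\to N_5'\to R$ is in $T$, then $R$ is in $T$.
\end{itemize}

\head{Step 1: the deduction of $N_5$.}
By Lemma 5, choose instances $K_0,\ldots,K_4$ of $N_0,\ldots,N_4$ that lie in $\cP(N_5)$.
In $X$, instantiate $N_i$ to $K_i$ for $i\le4$, leave $N_5$ unchanged, and put $N_5$ for $r$.
The outer slots become $P[Z_0],\ldots,P[Z_5]$ for certain formulas $Z_i$.
By Lemma 5 again, fill outer slots $0,\ldots,4$ with instances $N_1',\ldots,N_5'$ of $N_1,\ldots,N_5$, in that order, and fill the last with a theorem $X'$ of $T$.
We obtain the following instance of $X$:
\[
(K_0\to\cdots\to K_4\to N_5\to N_5)\to N_1'\to\cdots\to N_5'\to X'\to N_5 .
\]
Its first antecedent is an instance of $N_0$, with $N_5$ for $w_0$.
Rule ($*$) yields $X'\to N_5$, and so $N_5\in T$.

\head{Step 2: the deduction of $G_5$.}
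In $N_5$, put any formula $Y$ for $w_5$, fill the first $7-j$ slots with theorems, and detach them.
For $0\le j\le7$, this shows that
\[
F_1\to\cdots\to F_j\to Y\to Y\ \in\ T\qquad\mbox{whenever }F_1,\ldots,F_j\in\cP(Y^2). \eqno{(4)}
\]
The case $j=0$ gives $G_5$.

\head{Step 3: the deduction of $G_j$ for $1\le j\le4$.}
The formula $N_j$ has $7-f_j\ge4\ge5-j$ slots.
Leave the variables of $G_j$ unchanged.
Fill the first $5-j$ slots with instances $N_{j+1}',\ldots,N_5'$ of $N_{j+1},\ldots,N_5$, and fill any remaining slots with theorems of $T$.
The resulting instance of $N_j$ is
\[
Y=N_{j+1}'\to\cdots\to N_5'\to R,
\]
where $R$ is $G_j$ preceded by zero or more antecedents that are theorems of $T$.
Choose instances $N_0',\ldots,N_{j-1}'$ of $N_0,\ldots,N_{j-1}$ in $\cP(Y^2)$.
By (4), with the second $Y$ written out,
\[
N_0'\to\cdots\to N_{j-1}'\to Y\to N_{j+1}'\to\cdots\to N_5'\to R\ \in\ T .
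\]
Rule ($*$) yields $R$, and detachment yields $G_j$.

Thus $T=L$, and Theorem 1 is proved.
\done

\subsection{Consequences}

\noindent{\bf Corollary.}
{\em Among the implicational extensions of} BB$'$I {\em that have a single axiom there is a weakest, namely} BB$'$IJ.
{\em Every finitely axiomatizable implicational extension of} BCI {\em or of $E_\to$ has a single axiom.
In particular, $RM_\to$ has one.}
\medskip

The last assertion holds because $RM_\to$ extends BCI and has a finite basis [10].

Negative results now require only a matrix that refutes $\ax J$.
For an example, take the values $0,1,2,3$, all but 0 designated.
Let $x\to y$ be 0 if $x>y$, be 1 if $x=y=3$, and be 2 otherwise.
Detachment preserves designation, and $\ax I$ is valid.
The operation is antitone in $x$, is monotone in $y$, and never takes the value 3.
Hence in $\ax B$ and $\ax B'$ either the antecedent has the value 0 or the consequent has the value 2.
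The same is true of $\ax W$, since $x\to y$ is either 2 or less than $x$.
But $\ax J$ has the value 0 at $p=3$.
So no extension of BB$'$I that is valid in this matrix has a single axiom, which includes the known case of $T_\to$.

Our axiom $X$ settles existence only.
Written out, its fixed part has more than 100,000 symbols.

\head{Open Question.}
How short can a single axiom for $RM_\to$ be, and how short can one for BB$'$IJ be?

\section{A Closer Look at Further Connectives}

Lemma 1(d) depends on the absence of connectives other than $\to$.
In a richer language an axiom may be impossible to discard by itself, although it can be discarded together with other axioms or with further copies of itself.
We now allow any sentential language containing $\to$, keeping detachment and substitution as the only rules.

\subsection{The Group of an Axiomatization}

Let $L$ have the basis $\ax B,\ax C,\ax I,A_1,\ldots,A_n$.
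Label each leaf of a proof with the axiom used there.
The {\em weight} of the proof is the vector in $\mathbb N^n$ whose $i$th coordinate counts the leaves labeled $A_i$.
Let $\Lambda$ be the set of weights of proofs of $p\to p$.
It contains 0.
It is closed under addition, since one proof of $p^1$ can be turned by substitution into a proof of $p^1\to p^1$ and applied to another.
Define
\[
\Gamma=\mathbb Z^n/(\Lambda-\Lambda).
\]
Write $e_1,\ldots,e_n$ for the unit vectors, and call a vector {\em positive} if all its coordinates are positive.
Call the $A_i$ {\em independent} if none follows from BCI and the others; this can always be achieved by deleting some of them.

\head{Theorem 2.}
\begin{itemize}
\item[(i)] {\em If $\Lambda$ contains a positive vector, then the least size of a basis of $L$ is the least $s\ge1$ such that $s$ elements generate $\Gamma$ as a semigroup.}
\item[(ii)] {\em If $\Gamma$ is finite and cyclic, then $L$ has a single axiom. If the $A_i$ are independent, the converse holds.}
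\end{itemize}

We first deduce (ii) from (i).
A group is generated as a semigroup by one element exactly when it is finite and cyclic, so we need only find a positive vector in $\Lambda$ in each direction.
If $\Gamma$ is finite, no coordinate vanishes on all of $\Lambda$, for that coordinate would map $\Gamma$ onto $\mathbb Z$.
A sum of members of $\Lambda$ is then positive.
Conversely, let $L$ have a single axiom, with a proof of weight $x$.
Independence makes $x$ positive, and a proof of $p\to p$ from the single axiom gives $kx\in\Lambda$ for some $k\ge1$.

Next we prove the lower bound in (i).
Let $\lambda\in\Lambda$ be positive, and let the members of some basis of $L$ have proofs of weights $x_1,\ldots,x_s$.
Each $A_i$ then has a proof whose weight $z_i$ is a nonempty sum of the $x_j$, repetitions allowed.
In a proof of $p\to p$ of weight $\lambda$, replace one leaf labeled $A_i$ with an instance of that proof.
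This gives $\lambda-e_i+z_i\in\Lambda$, so $e_i=z_i$ in $\Gamma$.
By adding multiples of $\lambda$, we see that every element of $\Gamma$ has a positive representative.
Hence the $x_j$ generate $\Gamma$ as a semigroup.

\subsection{The Construction of a Smallest Basis}

For the upper bound we use linear lambda terms, in which each $\lambda$ binds exactly one occurrence of its variable and no free variable is repeated.
Formulas serve as types.
A term may contain constants $a_1,\ldots,a_n$, and each occurrence of $a_i$ may be given any instance of $A_i$ as its type.
The weight of a term counts its constants, and a term without constants is {\em pure}.
We write $\bI$ for $\lambda x.x$ and $\red$ for $\beta$-reduction.
The first three of the following facts are standard [5, 6]; to apply them with constants, treat the occurrences of constants as distinct free variables.
\begin{itemize}
\item[(F1)] A formula has a proof of weight $v$ if and only if it is a type of a closed linear term of weight $v$.
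\item[(F2)] A linear term has a normal form, and it has the same types as each of its $\beta$-reducts.
\item[(F3)] A pure closed linear term has a principal type, whose instances are exactly its types.
\item[(F4)] If $S$ is a pure closed linear term, then $S\,\bI\cdots\bI\red\bI$ for every sufficiently large number of arguments.
\end{itemize}
For (F4), use induction on the number of $\lambda$'s in the normal form $\lambda x_1\ldots x_m.\,x_iS_1\cdots S_h$.
Applying it to $m$ copies of $\bI$ gives a term $\bI S_1'\cdots S_h'$ with the same number of $\lambda$'s.
If $h=0$, this term is $\bI$, and otherwise one more reduction lowers the number.

\head{Choosing the weights.}
Suppose that $\Lambda$ contains a positive vector and that $s$ elements generate $\Gamma$ as a semigroup.
Represent them by $y_1,\ldots,y_s\in\mathbb N^n$.
For each $e\in\{0,e_1,\ldots,e_n\}$, some nonempty sum of the $y_j$ equals $e+\lambda_e-\lambda_e'$ with $\lambda_e,\lambda_e'\in\Lambda$.
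Put $x_j=y_j+\sum_e\lambda_e'$.
Then for each such $e$ there are indices $j_1,\ldots,j_k$, with $k\ge1$, for which
\[
x_{j_1}+\cdots+x_{j_k}\in e+\Lambda . \eqno{(5)}
\]
For $e=0$ we may double the sum, and so assume $k\ge2$.

Let $T_j=\lambda f.\,f\,c_1\cdots c_h$, where $c_1,\ldots,c_h$ is a list of constants of weight $x_j$.
If $R$ is a closed linear term of weight $x_{j_1}+\cdots+x_{j_k}$, then some pure closed linear term $\Delta$ satisfies
\[
\Delta\,T_{j_1}\cdots T_{j_k}\red R. \eqno{(6)}
\]
Indeed, match the occurrences of constants in $R$ with those in $T_{j_1},\ldots,T_{j_k}$.
Replace them in $R$ by the variables of corresponding lists $\bar z_1,\ldots,\bar z_k$, obtaining $R^\circ$, and take
\[
\Delta=\lambda g_1\ldots g_k.\,g_1(\lambda\bar z_1.\,g_2(\lambda\bar z_2.\cdots g_k(\lambda\bar z_k.\,R^\circ)\cdots)).
\]

\head{Defining the axioms.}
Take the indices $j_1,\ldots,j_k$ of (5) for $e=0$.
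By (F1) there is a closed linear term $R$ of that total weight and of type $p\to p$.
Let $\Delta$ be as in (6).
Let $G$ be a pure closed linear term having as a type a single axiom $\gamma$ for BCI; such an axiom exists by [9] or by Theorem 1.
By (F4), choose $m$ so that the pure term $\Delta\,\bI\cdots\bI\,G$, with $k$ copies of $\bI$, reduces to $\bI$ when applied to $m$ further copies.
Define
\begin{align*}
E&=\lambda y.\,y\,\bI\cdots\bI\qquad(k+1+m\mbox{ copies}),\\
\Theta&=\lambda y\,u_2\,u_1\,v_3\ldots v_k.\ E\,y\,\bigl(\Delta\,(u_1\bI)(u_2\bI)(v_3E\,\bI)\cdots(v_kE\,\bI)\bigr)\,G,\\
U_j&=\lambda z.\,z\,T_j,\qquad\qquad X_j=\lambda f.\,f\,\Theta\,U_j\qquad(1\le j\le s).
\end{align*}
The types of $X_j$ are exactly the instances of
\[
\xi_j=(\theta\to((\tau_j\to v)\to v)\to r)\to r,\qquad \tau_j=(A_1'\to\cdots\to A_h'\to u)\to u .
\]
Here $\theta$ is the principal type of $\Theta$, the formulas $A_1',\ldots,A_h'$ are the axioms belonging to the constants of $T_j$, and all variables are renamed apart.
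By (F1), each $\xi_j$ is in $L$.

\head{Recovering the calculus.}
Since $E\,\bI\red\bI$, the term $\Theta$ applied to $k+1$ copies of $\bI$ reduces to $\Delta\,\bI\cdots\bI\,G$.
By the choice of $m$, therefore, $E\,\Theta\red\bI$.
It follows that
\[
X_j\,E\,\bI\red E\,\Theta\,U_j\,\bI\red U_j\,\bI\red T_j, \eqno{(7)}
\]
and that
\[
X_{j_1}X_{j_2}\cdots X_{j_k}\red\Theta\,\Theta\,U_{j_2}U_{j_1}X_{j_3}\cdots X_{j_k}
\red E\,\Theta\,(\Delta\,T_{j_1}\cdots T_{j_k})\,G\red R\,G .
\]
The last term has type $\gamma$.
By (F2) so does the first, and its typing is a proof of $\gamma$ from instances of the $\xi_j$ by detachment alone.
Thus the $\xi_j$ yield all of BCI.

Now take the indices of (5) for $e=e_i$.
Their total weight is that of a term $R_i\,a_i$ in which $R_i$ has type $p\to p$, so that $R_i\,a_i$ has type $A_i$.
By (6) and (7), there is a pure term $\Delta_i$ with
\[
\Delta_i\,(X_{j_1}E\,\bI)\cdots(X_{j_k}E\,\bI)\red R_i\,a_i .
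\]
The left side thus has type $A_i$.
It is built by application from the $X_j$ and pure closed terms, whose types are theorems of BCI.
Hence $A_i$ follows from the $\xi_j$.
So $\xi_1,\ldots,\xi_s$ is a basis of $L$, and Theorem 2 is proved.
\done

\subsection{The Behavior of Some Familiar Calculi}

{\em Intuitionistic multiplicative linear logic requires exactly three axioms.}
This calculus is BCI together with
\[
p\to q\to(p\otimes q),\qquad (p\to q\to r)\to(p\otimes q)\to r,\qquad 1,\qquad 1\to p\to p .
\]
The terms $\lambda x.\,a_2\bI(a_1\bI\,x)$ and $a_4a_3$ show that $(1,1,0,0)$ and $(0,0,1,1)$ lie in $\Lambda$.
Interpret formulas in $\mathbb Z$, reading $x\to y$ as $y-x$, $x\otimes y$ as $x+y+\alpha$, and the constant as $\beta$.
The axioms of BCI have the value 0, the four others have the values $\alpha,-\alpha,\beta,-\beta$, and detachment adds values.
Since $\alpha$ and $\beta$ are arbitrary, every $v\in\Lambda$ has $v_1=v_2$ and $v_3=v_4$.
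Hence $\Gamma\cong\mathbb Z^2$.
This group is generated as a semigroup by $(1,0)$, $(0,1)$, and $(-1,-1)$, but not by two vectors.
Without the constant, $\Gamma\cong\mathbb Z$, and exactly two axioms are required.

\medskip
{\em Classical multiplicative linear logic, written with $\to$ and $\neg$ only, has a single axiom.}
Here one adds $(p\to\neg q)\to q\to\neg p$ and $\neg\neg p\to p$ to BCI.
Applying the first axiom to $\neg p\to\neg p$ once, or three times, gives $p\to\neg\neg p$.
So $(1,1)$ and $(3,1)$ lie in $\Lambda$, and $\Gamma$ has order at most 2.

\medskip
{\em Weakening makes the group trivial.}
If $A_1$ is $\ax K$, the terms $a_1\bI\,\bI$ and $a_1\bI\,a_i$ put $e_1$ and $e_1+e_i$ in $\Lambda$.
This recovers Tarski's theorem for the extensions of BCK and explains why no counting appears in it.

\medskip
{\em Every finite size occurs.}
Add to the equivalential calculus $m\ge1$ sentential constants, each taken as an axiom.
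Applying symmetry to $\ax I$ shows that its unit vector lies in $\Lambda$.
For each constant $c$, the formula $c\to c\to p\to p$ is an instance of an equivalential theorem, so $c$ occurs in a proof of $p\to p$ and twice its unit vector vanishes in $\Gamma$.
Valuations in the integers modulo 2, with arbitrary values for the constants, show that each constant is used an even number of times in every such proof.
Thus $\Gamma\cong(\mathbb Z/2)^m$, and a smallest basis has exactly $m$ members.

\section{Summary}

For the finitely axiomatizable implicational extensions of BB$'$I, only one thing can prevent the existence of a single axiom.
If $\ax J$ is missing, the law of identity must appear in every basis.
If $\ax J$ is present, any finite basis can be compressed into one formula.
For the extensions of BCI in richer languages, the obstacle is a count that detachment preserves, and a single axiom exists exactly when the resulting group is finite and cyclic.

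In both families, then, the question of existence has an exact answer.
The questions of length, which [14] closed for the equivalential calculus, can now be asked of each calculus that passes the test.

\section*{References}

\begin{enumerate}
\item Anderson, A. R., and Belnap, N. D., {\em Entailment: The Logic of Relevance and Necessity}, Vol. I, Princeton University Press, Princeton, 1975.
\item Barendregt, H. P., {\em The Lambda Calculus: Its Syntax and Semantics}, revised edition, North-Holland, Amsterdam, 1984.
\item Bokov, G. V., ``Undecidable problems for propositional calculi with implication'', {\em Logic J. IGPL} {\bf 24} (2016) 792--806.
\item Ernst, Z., Fitelson, B., Harris, K., and Wos, L., ``A concise axiomatization of $RM_\to$'', {\em Bulletin of the Section of Logic} {\bf 30} (2001) 191--194.
\item Hindley, J. R., ``BCK-combinators and linear $\lambda$-terms have types'', {\em Theoretical Computer Science} {\bf 64} (1989) 97--105.
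\item Hindley, J. R., {\em Basic Simple Type Theory}, Cambridge University Press, Cambridge, 1997.
\item {\L}ukasiewicz, J., and Tarski, A., ``Investigations into the sentential calculus'' (1930), in A. Tarski, {\em Logic, Semantics, Metamathematics}, 2nd edition, Hackett, Indianapolis, 1983, 38--59.
\item McNulty, G. F., ``Minimum bases for equational theories of groups and rings: The work of Alfred Tarski and Thomas Green'', {\em Annals of Pure and Applied Logic} {\bf 127} (2004) 131--153.
\item Meredith, C. A., and Prior, A. N., ``Notes on the axiomatics of the propositional calculus'', {\em Notre Dame J. Formal Logic} {\bf 4} (1963) 171--187.
\item Meyer, R. K., and Parks, Z., ``Independent axioms for the implicational fragment of Soboci\'nski's three-valued logic'', {\em Z. Math. Logik Grundlagen Math.} {\bf 18} (1972) 291--295.
\item Meyer, R. K., and Slaney, J. K., ``Abelian logic (from A to Z)'', in G. Priest, R. Routley, and J. Norman (eds.), {\em Paraconsistent Logic}, Philosophia, Munich, 1989, 245--288.
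\item Rezus, A., ``On a theorem of Tarski'', {\em Libertas Mathematica} {\bf 2} (1982) 63--97.
\item Ulrich, D., ``A legacy recalled and a tradition continued'', {\em J. Automated Reasoning} {\bf 27} (2001) 97--122.
\item Wos, L., Ulrich, D., and Fitelson, B., ``Vanquishing the XCB question: The methodological discovery of the last shortest single axiom for the equivalential calculus'', arXiv:cs/0211014, 2002.
\end{enumerate}

\end{document}
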